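\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,thm-restate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Dec}{\mathsf{Dec}}
\newcommand{\Sim}{\mathsf{Sim}}
\newcommand{\Steep}{\mathsf{Steep}}
\newcommand{\MI}{\mathsf{I}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\polylog}{\mathrm{polylog}}

\title{Logarithmic Query Lower Bounds for Locally Decodable and Correctable
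Codes for Insertions and Deletions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A locally decodable code for insertions and deletions (Insdel LDC) lets one
recover any of $n$ message bits with $q$ queries to a corrupted codeword.
Blocki, Cheng, Grigorescu, Li, Zheng and Zhu (FOCS 2021) showed that the
length of such a code is exponential when $q$ is constant, and that polynomial
length requires $q=\Omega(\log n/\log\log n)$. Gupta (STOC 2024) then ruled
out constant $q$ at every length.

We prove that every Insdel LDC makes $\Omega(\log n)$ queries, whatever its
length. The bound holds for adaptive decoders and for channels that only
delete, and its constant does not depend on the error rate or on the decoder's
advantage. It carries over to locally correctable codes. In the private-key
setting, codes with fewer queries must have length
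$\exp(\exp(\Omega(\log^3 n)))$.

For non-adaptive decoders we also improve the exponent of $n$ in the length
bound of Blocki et al.\ from $\Theta(1/q)$ to $\Omega(1/\log q)$. Thus
non-adaptive codes of polynomial length need $2^{\Omega(\sqrt{\log n})}$
queries, while $\polylog(n)$ adaptive queries are known to suffice.

The proofs warp the codeword at many scales, and compress what a local decoder
can then see into a short sketch.
\end{abstract}

\section{Introduction}

A locally decodable code (LDC) \cite{KT00,STV99} encodes $n$ message bits into
$m$ bits so that each message bit can be recovered with few queries, even after
a constant fraction of errors. For Hamming errors, length can be traded for
locality all the way down to two queries, which the Hadamard code achieves.
This paper concerns insertions and deletions (\emph{insdels}), where the decoder
does not know which codeword position a query lands on. We ask how many queries
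are needed when the length is not restricted at all.

Insdel LDCs were defined by Ostrovsky and Paskin-Cherniavsky \cite{OP15}. Their
construction, and that of Block et al.\ \cite{BBGKZ20}, finds codeword symbols
by an adaptive binary search. This gives $\polylog(n)$ queries with $m=o(n^2)$.

The first lower bounds specific to insdels are due to Blocki, Cheng, Grigorescu,
Li, Zheng and Zhu \cite{BCGLZZ21}. For constant $q\ge3$ they prove
$m=\exp(\Omega(n^{1/(2q-4)}))$, and $m=\exp(\Omega(n^{1/(2q-3)}))$ in the
private-key setting. Their bounds also give $q=\Omega(\log n/\log\log n)$ when
$m$ is polynomial in $n$, but they do not restrict codes of length $2^n$.
Gupta \cite{Gup24} proved the conjecture of \cite{BBGKZ20} that no constant $q$
is possible at any length, even for deletions alone. That theorem states no
growth rate for $q$. We show that $q$ grows at least logarithmically.

\begin{definition}[Insdel and deletion LDCs]
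A map $C\colon\{0,1\}^n\to\{0,1\}^m$ is a \emph{$(q,\delta,\eps)$ insdel LDC}
if some randomized algorithm $\Dec$ has the following property. Given an index
$i$, and the length of and oracle access to a word obtained from $C(x)$ by at
most $2\delta m$ insertions and deletions, it makes at most $q$ queries and
outputs $x_i$ with probability at least $1/2+\eps$. For a \emph{deletion LDC}
this is required only of words obtained by at most $\delta m$ deletions. The
decoder is \emph{non-adaptive} if its queries do not depend on the answers.
\end{definition}

Every insdel LDC is a deletion LDC with the same parameters, so we state our
bounds for deletion LDCs. In the \emph{private-key} setting the encoder and
decoder share a random key, and the channel sees the codeword but not the key.
There we only ask for success probability $1/2+\eps$ on average over the key
and the channel. The definition in \cite[Appendix B]{BCGLZZ21} implies this up
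to a negligible loss in $\eps$.

\subsection{Our results}

\subsubsection{Lower bounds for codes of any length}

\begin{restatable}{theorem}{thmMain}\label{thm:main}
There is an absolute constant $c>0$ such that for all $\delta,\eps>0$ and all
$n\ge n_0(\delta,\eps)$, every (possibly adaptive) $(q,\delta,\eps)$ deletion
LDC $C\colon\{0,1\}^n\to\{0,1\}^m$ has
\[ q\ge c\log n , \]
regardless of $m$.
\end{restatable}

Thus the length bound of \cite{BCGLZZ21} becomes a non-existence statement
throughout the range $q<c\log n$. For polynomial length, the theorem improves
their $\Omega(\log n/\log\log n)$ query bound. With a private key we obtain the
same conclusion for all but extremely long codes.

\begin{restatable}{theorem}{thmKey}\label{thm:key}
There is an absolute constant $c>0$ such that for all $\delta,\eps>0$ and all
$n\ge n_0(\delta,\eps)$, every (possibly adaptive) private-key
$(q,\delta,\eps)$ deletion LDC with $q\le c\log n$ has
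$m\ge\exp(\exp(\Omega(\log^3n)))$.
\end{restatable}

\subsubsection{Lower bounds for non-adaptive decoders}

The next bound remains meaningful far beyond $\log n$ queries.

\begin{restatable}{theorem}{thmNonadaptive}\label{thm:na}
Every non-adaptive $(q,\delta,\eps)$ deletion LDC with $q,m\ge2$ satisfies
\[ n\le\left(\frac{q\log m}{\delta\eps}\right)^{O(\log q)},
\qquad\text{that is,}\qquad
m\ge\exp\left(\Omega\left(\frac{\delta\eps}{q}\,n^{\Omega(1/\log q)}\right)\right). \]
The same holds in the private-key setting.
\end{restatable}

\begin{corollary}
Fix $\delta$ and $\eps$. A non-adaptive deletion LDC with $\polylog(n)$ queries
has length $\exp(n^{\Omega(1/\log\log n)})$. One of length at most
$\exp(2^{\sqrt{\log n}})$ makes $2^{\Omega(\sqrt{\log n})}$ queries.
\end{corollary}

In particular, the constructions of \cite{OP15,BBGKZ20} cannot be made
non-adaptive without a superpolynomial loss in length or in locality.

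\subsubsection{Implications for Insdel LCCs}

In an insdel locally correctable code (LCC), the decoder recovers bits of the
codeword instead of bits of the message. By \cite[Theorem 4]{BCGLZZ21}, a
$(q,\delta,\eps)$ insdel LCC with $n$ message bits yields a $(q,\delta,\eps)$
insdel LDC with $\Omega(n/\log(1/\delta))$ message bits. Theorem~\ref{thm:main}
therefore gives the following.

\begin{corollary}
For fixed $\delta$ and $\eps$, every binary $(q,\delta,\eps)$ insdel LCC with
$n$ message bits has $q=\Omega(\log n)$, regardless of its length.
\end{corollary}

\subsection{Overview of techniques}

\paragraph{Sketches}
Our channel stretches the codeword at random on many scales. We show that the
behavior of every decoder on its output can be reproduced from one short random
string, a \emph{sketch} of the surroundings of a random point. The sketch then
carries information about every message bit, which bounds $n$.

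\paragraph{Halving the query set}
As we pass to finer scales, a set of $s$ queries breaks into clusters. Follow
the cluster that holds most of them. Each piece that breaks off has about half
as many queries or fewer, and is conditionally independent of the rest. If the
channel blurs positions at relative precision $1/M$, a piece is located by its
scale and one of about $M$ offsets. So a sketch for $s$ queries can be built
from sketches for $s/2$ queries, one for each scale and offset. After $\log q$
rounds we have Theorem~\ref{thm:na}.

\paragraph{Spending errors where the word is rough}
For unbounded $m$ the channel cannot afford to act at all scales. It acts only
at those places and scales where some statistic of a few queries fluctuates.
Suppose that $s$ queries have a sketch of entropy $K$. Every such action
reveals information about the sketch, which limits the number of actions.
Moreover, the stretches have mean zero, so their costs add in squares. Together
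these facts let the channel blur at precision $M\approx K$. A multiplicative
weights argument then describes all scales at once with about $MK$ bits.

\paragraph{Why the recursion closes}
So far, doubling $s$ squares $K$. This is just too weak, because it raises every
$\polylog(n)$ overhead to the power $q$. The worst case is a set that splits
into two large pieces. For these only the difference of the two offsets
matters, so about $\sqrt M$ offsets are enough. The result is that multiplying
$s$ by $8/5$ raises $K$ only to the power $3/2$. Since $3/2<8/5$, the overheads
form a convergent series and $\log K=O(q)$.

\paragraph{Adaptivity and unbounded length}
An adaptive decoder can search for rare places where an approximation fails.
Our smoothness statements therefore hold at every point, with multiplicative
error. For the same reason we show that the set on which the warp would
duplicate symbols is exponentially small, so that deletions alone suffice.
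Finally, naming a scale costs $\log\log m$ bits, which is unbounded. We round
the scales to quantiles of the decoder's own distribution.

\subsection{Open questions}

We do not know whether Theorem~\ref{thm:main} is tight. The constructions of
\cite{OP15,BBGKZ20} use a larger power of $\log n$. For non-adaptive decoders
and unrestricted length we prove nothing beyond $\Omega(\log n)$. We also do not
know whether the length condition in Theorem~\ref{thm:key} can be removed.

\subsection{Further discussion about related work}

Random shifts, layers of deletions at all scales, and an error budget that
follows the decoder's distribution appear in \cite{BCGLZZ21}. Gupta
\cite{Gup24} introduced the plan of simulating all queries from a small amount
of data. The same paper chooses the errors according to the code, and uses an
energy argument to show that few scales matter. We build on all of these ideas.

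Following the largest cluster is the heavy path decomposition of \cite{ST83}.
The resulting quasi-polynomial count parallels that of the universal trees used
for parity games \cite{JL17}. Describing a distribution by a list of
multiplicative updates is standard, see for instance \cite{HR10}. The moment
bound in Lemma~\ref{lem:tail} is the classical energy inequality for increasing
processes \cite{Gar73}. Private-key Insdel LDCs with $\polylog(n)$ queries are
constructed in \cite{CLZ20,BB21}.

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:error} describes a
family of error distributions. Section~\ref{sec:na} proves
Theorem~\ref{thm:na}. Section~\ref{sec:rule} constructs and analyzes a member of
the family that depends on the codeword, and Section~\ref{sec:main} uses it to
prove Theorems~\ref{thm:main} and~\ref{thm:key}.

\section{Notation and Preliminary Lemmas}\label{sec:prelim}

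We write $X=e^{\pm\eta}Y$ for $e^{-\eta}Y\le X\le e^{\eta}Y$, and $\mu(g)$ for
the mean of a function $g$ under a distribution $\mu$. Entropy $\mathcal H$ and
mutual information $\MI$ are measured in nats. Positions in words are numbered
from $0$. We use three standard facts, the first two for $g$ with values in
$[0,1]$.
\begin{itemize}
\item Pinsker's inequality: $\mathrm{KL}(\mu\|\nu)\ge2(\mu(g)-\nu(g))^2$.
\item Hoeffding's lemma: $\ln\nu(e^{\lambda g})\le\lambda\nu(g)+\lambda^2/8$.
\item The maximal inequality: for $A\subseteq\mathbb R$, the union of all
intervals in which $A$ has density more than $\gamma$ has measure at most
$2|A|/\gamma$.
\end{itemize}

\begin{lemma}\label{lem:info}
Let $x\in\{0,1\}^n$ be uniform, let $Y$ be independent of $x$, and suppose
$\mathcal H(V\mid Y)\le K$. If functions $\Phi_i$ with values in $[-1,1]$ satisfy
$\frac1n\sum_i\E[(-1)^{x_i}\Phi_i(Y,V)]\ge\gamma>0$, then $n\le2K/\gamma^2$.
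\end{lemma}

\begin{proof}
Let $\gamma_i$ be the $i$-th expectation. Pinsker's inequality gives
$\MI(x_i;V\mid Y)=\MI(x_i;Y,V)\ge\gamma_i^2/2$. The $x_i$ are independent, so
these informations sum to at most $\MI(x;V\mid Y)\le K$. Now use convexity.
\end{proof}

Taking $V=C(x)$ shows that $n=O(m/\eps^2)$ for every code we consider. This
disposes of short codes, so we assume $m\ge6/\delta$ from now on.

\section{A General Error Distribution}\label{sec:error}

Let $\sigma=\delta/6$, fix an integer $b\ge\max(q^3,100,1/\sigma)$, and put
\[ B=b^4,\qquad \ell_j=mB^{-j},\qquad \rho_j=\ell_j/b^2 . \]
Let $L$ be the least integer with $4\ell_{L+1}<1$. We work on the circle
$\T=\mathbb R/m\mathbb Z$. A \emph{word} is a piecewise constant function
$\T\to\{0,1\}$, and a codeword $y$ defines the word
$w_0(z)=y_{\lfloor z\rfloor}$.

\paragraph{Description of the warp}
The process runs in steps $j=1,2,\dots$, from coarse scales to fine ones. A
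finite set of steps is \emph{active}. In the other steps $w_j=w_{j-1}$. An
active step $j$ does the following.
\begin{description}
\item[Cut] Draw a Poisson process of \emph{cuts} with intensity $b/\ell_j$. A
\emph{cell} is an arc between consecutive cuts that has length at most $\ell_j$.
\item[Choose] Give each cell $I$ an \emph{amplitude} $\alpha_I\le\rho_j/10$, by a
rule that depends only on $j$ and on $w_{j-1}$ restricted to $I$, and that is
invariant under rotations. Put $u_I=\alpha_I\xi_I$. Here the $\xi_I$ are
independent and uniform in $[-1,1]$, and we regard $\xi_I$ as attached to the
left cut of $I$.
\item[Move] Let $\chi_j(z)=z+u_I\min(1,\operatorname{dist}(z,\T\setminus I)/\rho_j)$
for $z$ in a cell $I$, and $\chi_j(z)=z$ elsewhere. Set
$w_j=w_{j-1}\circ\chi_j^{-1}$.
\end{description}
Let $W$ be the final word and $\psi$ the composition of all the $\chi_j$, so that
$W\circ\psi=w_0$. Let $\cF_j$ be generated by the first $j$ steps, and write
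$P_j=\E[\,\cdot\mid\cF_j]$ and $P_{-1}=P_0=\E$. A point is \emph{deep} in a cell
of step $j$ if its distance from the complement of the cell is at least
$4\rho_j$.

\begin{lemma}\label{lem:basic}
The process commutes with rotations and has the following properties.
\begin{enumerate}
\item For $i>j$, the value $w_i(t)$ is determined by $w_j$ and the randomness of
the later steps within distance $2\ell_{j+1}$ of $t$. Hence, given $\cF_j$, the
restrictions of $W$ to sets at mutual distance more than $4\ell_{j+1}$ are
independent.
\item If $z$ lies in a cell $I$ of step $j$, at distance at least $2\rho_j$ from
its complement, then $w_j(z)=w_{j-1}(z-u_I)$.
\item At an active step, a fixed point is deep in some cell except with
probability $10/b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Step $i$ determines $w_i(t)$ from data within distance $\ell_i$ of $t$, and
$\sum_{i>j}\ell_i<2\ell_{j+1}$. This gives the first item. The second is
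immediate. For the third, there is a cut within $4\rho_j$ with probability at
most $8/b$. The probability that one of the two sides has no cut within
$\ell_j/2$ is at most $2e^{-b/2}$.
\end{proof}

\paragraph{The received word}
Let $m'=\lfloor(1-5\sigma)m\rfloor$ and draw $S$ uniformly from
$[\sigma m,2\sigma m]$. For $0\le k<m'$ put
\[ t_k=S+(1+2\sigma)k,\qquad z_k=\psi^{-1}(t_k),\qquad
z_k'=\max_{k'\le k}(z_{k'}+k-k') . \]
The channel outputs the bits $y_{\lfloor z'_k\rfloor}$. We have
$t_k\in[\sigma m,(1-\sigma)m]$, and $\psi$ moves points by at most
$\ell_1<\sigma m$. So $0\le z_k'<m$. Also $z'_{k+1}\ge z'_k+1$. The output is
therefore always a subsequence of $y$, obtained by at most $\delta m$ deletions.

When $z'_k=z_k$, the $k$-th output bit is $W(t_k)$. Let
$\Steep=\{\psi(z):\psi'(z)>1+\sigma\}$.

\begin{lemma}\label{lem:repair}
For each $k$ we have
$\Pr[z'_k\ne z_k\mid\psi]\le4|\Steep|/(\sigma^2m)$.
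\end{lemma}

\begin{proof}
If $z'_k\ne z_k$, then $z_k-z_{k'}<(t_k-t_{k'})/(1+2\sigma)$ for some $k'<k$.
Outside $\Steep$, the derivative of $\psi^{-1}$ is at least $1/(1+\sigma)$. So
$\Steep$ has density more than $\sigma/2$ in $[t_{k'},t_k]$. The maximal
inequality confines $t_k$ to a set of measure $4|\Steep|/\sigma$. But $t_k$ is
uniform in an interval of length $\sigma m$, independently of $\psi$.
\end{proof}

\paragraph{Patterns and pieces}
A \emph{pattern} is a set $T\subset\T$ of at most $q$ points at mutual distance
at least $1$, with a label $a_z\in\{0,1\}$ on each point. Put
\[ F_T(t)=\prod_{z\in T}\mathbf 1[W(t+z)=a_z] . \]
A set of queried positions $k$ gives the pattern with points $(1+2\sigma)k$,
labeled by the answers.

For $j\ge0$, join two points of $T$ if their distance is at most $4\ell_{j+1}$,
and call the resulting classes the \emph{$j$-components}. The only
$(-1)$-component is $T$. A $(j-1)$-component has diameter at most $4q\ell_j$,
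and all $L$-components are single points.

Let $s\ge1$ be a threshold with $|T|/2\le s<|T|$. At each level at most one
component has more than $s$ points. Follow it as $j$ increases, until it
disappears. The components with at most $s$ points that are split from it are
the \emph{pieces} $T_l$ of $T$, and the level $j_l$ at which $T_l$ appears is the
\emph{level} of the piece. We call $j^*=\max_lj_l$ the \emph{last level}. Each
$T_l$ lies in one $(j_l-1)$-component together with all pieces of the last level.

Given $\cF_{j_l}$, the bits under the pieces of level $j_l$ and under the
remaining large component are independent, by Lemma~\ref{lem:basic}. Applying
this level by level gives, for any subsets $T_l'\subseteq T_l$,
\begin{equation}\label{eq:factor}
P_jF_{\bigcup_lT'_l}=P_j\prod_lP_{j_l}F_{T'_l}\qquad\text{for }j\le\min_lj_l .
\end{equation}

\section{Lower Bounds for Non-adaptive Decoders}\label{sec:na}

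In this section the channel ignores the code. Let
$b=\lceil10q/(\delta\eps)\rceil^3$ and $\eps'=\eps/(8q)$. Make the steps
$1,\dots,L+1$ active, with $\alpha_I=\sigma\rho_j/(10(L+1))$ for all cells. Then
$\psi'\le1+\sigma$ everywhere, so the $k$-th received bit is $W(t_k)$. Put
$M=\lceil10qBb^2(L+1)/(\sigma\eps')\rceil$. Labels play no role here.

\begin{claim}\label{clm:tv}
Let $0\le j\le L$ and $|h|\le\ell_j/M$. For any pattern $T$, the conditional laws
of $W|_T$ and $W|_{T+h}$ given $\cF_j$ are within total variation distance
$\eps'$.
\end{claim}

\begin{proof}
Except with probability $10q/b\le\eps'/2$, all points of $T$ are deep at step
$j+1$. Fix such cuts. By Lemma~\ref{lem:basic}, the parts of $T+h$ in different
cells see independent bits, and the law of the bits in a cell $I$ depends on $h$
and $u_I$ only through $h-u_I$. Shifting $u_I$ by $h$ changes its law by at most
$|h|/(2\alpha_I)\le\eps'/(2q)$. At most $q$ cells are involved.
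\end{proof}

Define random strings $V_r(t)$ as follows. Let $V_0(t)=W(t)$. The string $V_r(t)$
consists of $V_{r-1}(t)$ and a collection of samples drawn with fresh randomness.
For every level $0\le j\le L$ and every multiple $d$ of $\ell_j/M$ with
$|d|\le b\ell_j$, it contains $q$ samples from the conditional law of
$V_{r-1}(t+d)$ given $\cF_j$. The length of $V_r(t)$ is
$(1+q(L+1)(2bM+1))^r$.

\begin{claim}\label{clm:sim}
Let $T$ be a $j$-component with $|T|\le2^r$. There are a point $\zeta_T\in T$ and
a map $\Sim_T$, not depending on the codeword, with the following property. For
every $t$, the conditional laws of $\Sim_T(V_r(t+\zeta_T))$ and $W|_{T+t}$ given
$\cF_j$ are within distance $(2|T|-2)\eps'$.
\end{claim}

\begin{proof}
We use induction on $r$. The case $r=0$ is trivial, and we may assume
$|T|>2^{r-1}$. Split $T$ into pieces with threshold $2^{r-1}$. Let $\zeta_T$ be
the point chosen for a piece of the last level. Then
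$|\zeta_{T_l}-\zeta_T|\le b\ell_{j_l}$, so this difference is within
$\ell_{j_l}/M$ of an offset $d_l$ of level $j_l$.

Apply $\Sim_{T_l}$ to a sample stored for $(j_l,d_l)$, using a different sample
for each piece. By induction and Claim~\ref{clm:tv}, the law of the result is
within $(2|T_l|-1)\eps'$ of the conditional law of $W|_{T_l+t}$ given
$\cF_{j_l}$. Given the warp, the samples are independent. So
\eqref{eq:factor} shows that the errors add up. There are at least two pieces,
which gives the stated bound.
\end{proof}

\thmNonadaptive*

\begin{proof}
Let $x$ and $t\in\T$ be uniform, and let $V=V_{\lceil\log q\rceil}(t)$. Let $Y$
consist of $t$, the decoder's coins and the key, if there is one. For an index
$i$, the coins and the key determine a query pattern $T$. If
$t-\zeta_T\in[\sigma m,2\sigma m]$, feed $\Sim_T(V)$ to the decoder and let
$\Phi_i=(-1)^{\text{output}}$. Otherwise let $\Phi_i=0$.

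The first case has probability $\sigma$, and in that case $t-\zeta_T$ is
distributed as $S$. By Claim~\ref{clm:sim},
$\E[(-1)^{x_i}\Phi_i]\ge\sigma(2\eps-4q\eps')\ge\sigma\eps$. Since $L=O(\log m)$,
the length of $V$ is $(q\log m/(\delta\eps))^{O(\log q)}$.
Lemma~\ref{lem:info} completes the proof.
\end{proof}

\section{An Error Distribution That Depends on the Codeword}\label{sec:rule}

From now on $q$ is large in terms of $\delta$ and $\eps$. The constants in
$O(\cdot)$ are absolute, and $o(1)$ refers to $q\to\infty$.

\subsection{Parameters}

Let $b=q^3$ and $s_r=(8/5)^r$, and let $R$ be least with $s_R\ge q$. For
$0\le r\le R$ put
\begin{gather*}
\Lambda=q^{3R+6},\qquad \theta_r=\Lambda^{-3(R+1-r)},\qquad
\eta_r=\Lambda^2\theta_r,\qquad G_r=2^{q^{3r+3}},\\
\kappa(s)=q^{-2}\Big(\frac{s}{2eq}\Big)^s,\qquad \varphi_r=\kappa(s_r),\qquad
Z_r=\Big\lceil\frac{100}{\theta_0\varphi_r}\Big\rceil,\\
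K_0=1,\qquad K_r=\lceil K_{r-1}^{3/2}\rceil Z_r^{20},\qquad M_r=K_rZ_r^{15}.
\end{gather*}
Here $\theta_r$ and $\eta_r$ are multiplicative errors and $1/Z_r$ is an additive
error. The number $K_r$ will bound the size of a sketch for $s_r$ queries, and
$1/M_r$ will be the relative precision at which such queries are blurred. The
function $\kappa$ decreases on $[1,2q]$, so $Z_r$ increases with $r$. We will
often use
\[ Z_r\ge\Lambda^3\ge B^3,\qquad 1/Z_r\le\theta_r\varphi_r/100,\qquad
\eta_{r-1}=\theta_r/\Lambda . \]

\begin{lemma}\label{lem:size}
$\log M_R=O(q)$.
\end{lemma}

\begin{proof}
We have $\log(1/\theta_0)=O(\log^3q)$. Therefore
$\log Z_{R-k}=O((5/8)^k(k+1)q+\log^3q)$, and
\[ \log M_R=O\Big(\sum_{k=0}^R(3/2)^k\log Z_{R-k}\Big)
=O\Big(q\sum_{k\ge0}(15/16)^k(k+1)+(3/2)^R\log^3q\Big). \]
This is $O(q)$, because $(3/2)^R=O(q^{0.87})$.
\end{proof}

Fix sets of nonnegative integers $\cJ_0\subseteq\dots\subseteq\cJ_R=\cJ$ with
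$|\cJ_r|\le G_r$. They are arbitrary in this section. The active steps are
$j+1,\dots,j+q^2$ for $j\in\cJ$.

\subsection{Features and the choice of amplitudes}

Let $N_p=\lceil\sqrt{bM_p}\,\rceil$. The \emph{dense} and \emph{sparse} offsets of
level $j$ are
\[ D_{p,j}=\{i\ell_j/M_p: i\in\mathbb Z,\ |i|\le bM_p\},\qquad
D'_{p,j}=\{i\ell_j/M_p\in D_{p,j}: |i|\le N_p\text{ or }N_p\mid i\}. \]
We have $|D'_{p,j}|\le4N_p+2$. Every element of $D_{p,j}$ can be written as
$d_2-d_1$ with $d_1,d_2\in D'_{p,j}$ and $|d_1|\le\ell_j$.

A \emph{feature} is a formal expression $g$ that defines a random function
$\T\to[0,1]$. It has a weight $\wt(g)$, and we write
$\bar g=\kappa(\wt(g))+(1-\kappa(\wt(g)))\,g$.

\begin{definition}
The classes $\cC_0=\cC_1$ consist of the two \emph{base features}
$\mathbf 1[W(t)=a]$, which have weight $1$ and level $\infty$. For $r\ge2$, the
class $\cC_r$ consists of $\cC_{r-1}$ and all nonempty products
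\[ f(t)=\prod_lP_{j_l}\bar g_l(t+d_l) \]
that satisfy the following conditions.
\begin{itemize}
\item The weight $\wt(f)=\sum_l\wt(g_l)$ is at most $\min(s_r,q)$.
\item Each $j_l$ lies in $\cJ_r$, and all levels of $g_l$ exceed $j_l$.
\item For each $l$, either $g_l\in\cC_{r-2}$ and $d_l\in D_{r-2,j_l}$, or
$g_l\in\cC_{r-1}$ and $d_l\in D'_{r-1,j_l}$.
\end{itemize}
The $j_l$ are the \emph{levels} of $f$.
\end{definition}

We regard a base feature as a product with a single factor. Each $\cC_r$ is
closed under taking nonempty sub-products. A feature in $\cC_r$ is a tree with at
most $qR$ edges, each labeled by a level and an offset. By
Lemma~\ref{lem:size},
\begin{equation}\label{eq:count}
|\cC_r|\le G_r^{q^2}\le2^{\Lambda/q}.
\end{equation}

If all levels of $g$ exceed $j$, then $g(t)$ is determined by $w_j$ and the later
randomness within distance $\rho_j/2$ of $t$. This follows from
Lemma~\ref{lem:basic} by induction on the class, since
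$b\ell_{j+1}+\rho_{j+1}/2+2\ell_{j+1}\le\rho_j/2$.

Now let $f$ have all its levels at least $J$, and define
\[ f[J,w](t)=\E[f(t)\mid w_J=w]. \]
This involves only the steps after $J$. The \emph{sites} of $f$ at $t$ are the
points $t+d_l$ with $j_l=J$, together with $t$ itself if some level of $f$ exceeds
$J$. By the previous paragraph, $f[J,w](t)$ depends only on $w$ within
$\rho_J/2$ of the sites. We say that $f$ \emph{fits} in a cell $I$ of step $J$ at
$t$ if all sites lie in $I$, at distance at least $3\rho_J$ from its complement.
In that case Lemma~\ref{lem:basic} gives
\begin{equation}\label{eq:shift}
P_Jf(t')=f[J,w_{J-1}](t'-u_I)\qquad\text{for }|t'-t|\le\rho_J/4 .
\end{equation}

\paragraph{The rule}
We define the amplitudes by backward induction on the active step $J$. Let
$h_{r,J}=\ell_J/(K_rZ_r^5)$. The \emph{lengths of rank $r$} are $2^{-i}h_{r,J}$
for $i=0,\dots,\Lambda$. Let $h$ be one of them. The pair $(r,h)$ is \emph{rough}
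in a cell $I$ if there are a feature $f\in\cC_r$ with levels at least $J$ and a
point $t$ at which $f$ fits in $I$, such that the averages of
\[ H=\varphi_r+f[J,w_{J-1}] \]
over $[t,t+h]$ and $[t+h,t+2h]$ differ by a factor more than $e^{\theta_r}$. We set
\[ \alpha_I=\max\big(\{2^{-\Lambda}\ell_J\}\cup
\{Z_rh:(r,h)\text{ is rough in }I\}\big). \]
This rule depends only on $w_{J-1}$ restricted to $I$ and is invariant under
rotations. It satisfies $\alpha_I\le\rho_J/\Lambda$.

\subsection{Smoothness}

For $H$ as above, write $\tilde H(t)=\E_{u_I}H(t-u_I)$. The values of $H$ lie in
$[\varphi_r,\varphi_r+1]$, so $\tilde H$ is $1/(2\alpha_I)$-Lipschitz. Hence
\begin{equation}\label{eq:lip}
\text{if }Z_rh\le\alpha_I,\text{ then }\tilde H\text{ varies by a factor at most }
e^{\theta_r/100}\text{ on any arc of length }2h .
\end{equation}

\begin{claim}\label{clm:cell}
Let $f\in\cC_r$ have levels at least $J$, and suppose that all its sites at $t$
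are deep in $I$. Then $\tilde H(t')=e^{\pm3\Lambda\theta_r}\tilde H(t)$ whenever
$|t'-t|\le h_{r,J}/Z_r$.
\end{claim}

\begin{proof}
Write $\tilde H_h(t')$ for the average of $\tilde H$ over $[t',t'+h]$. Let $h_0$
be the largest length of rank $r$ with $Z_rh_0\le\alpha_I$. It exists because
$\alpha_I\ge2^{-\Lambda}\ell_J$. By \eqref{eq:lip}, we have
$\tilde H(t')=e^{\pm\theta_r}\tilde H_h(t')$ for $h\in\{h_0,2h_0\}$.

No length $h>h_0$ is rough, and $f$ fits in $I$ at every point within $\rho_J$ of
$t$. Averaging over $u_I$, we get
$\tilde H_{2h}(t')=e^{\pm\theta_r}\tilde H_h(t')$ for each such $h$. After at most
$\Lambda$ doublings we reach
$\tilde H(t')=e^{\pm(\Lambda+1)\theta_r}\tilde H_{h_{r,J}}(t')$, and the same holds
at $t$. The two long averages differ by at most
$1/Z_r\le\theta_r\varphi_r/100$.
\end{proof}

\begin{lemma}\label{lem:smooth}
Let $j\in\cJ$, and let $g\in\cC_r$ have all its levels greater than $j$. For every
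word $w_j$,
\[ P_j\bar g(t')=e^{\pm\eta_r}P_j\bar g(t)\qquad\text{whenever }
|t'-t|\le\ell_j/M_r . \]
\end{lemma}

\begin{proof}
We use induction on $r$. Let $k=\lceil2\log_bZ_r\rceil$. Then $k\le q^2$ and
$B^k\le Z_r^9$. Call a step $J\in(j,j+k]$ \emph{good} if the factors of $g$ of
level at least $J$ have all their sites at $t$ deep in cells of step $J$. This
depends only on the cuts of step $J$, and it fails with probability at most
$10q/b\le b^{-1/2}$. So some step is good except with probability $1/Z_r$.

Suppose that $J$ is the first good step. Condition on $\cF_{J-1}$ and on the cuts
of step $J$. The factors of level less than $J$ are now fixed. Group the others
into sub-products $f_I$ according to the cell $I$ that contains their site.
Factors of level $J$ are $\cF_J$-measurable, and all factors of larger level are
in the same group. By \eqref{eq:shift} and the independence of the $u_I$, the
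conditional expectation of $g(t')$ is
\[ X(t')=\prod_{l:\,j_l<J}P_{j_l}\bar g_l(t'+d_l)\cdot
\prod_I\big(\tilde H_I(t')-\varphi_r\big), \]
where $\tilde H_I$ is the function $\tilde H$ belonging to $f_I$.

We have $\ell_j/M_r\le\ell_J/(K_rZ_r^6)$. This is at most $h_{r,J}/Z_r$ and at most
$\ell_J/M_{r-1}$. So the induction hypothesis applies to the factors of the first
kind, and Claim~\ref{clm:cell} to those of the second kind. There are at most $q$
factors, all in $[0,1]$. Replacing $t$ by $t'$ in one of them changes the current
product $X$ by at most $4\Lambda\theta_r(X+\varphi_r)$. Hence
$X(t')+\varphi_r=e^{\pm5q\Lambda\theta_r}(X(t)+\varphi_r)$.

Now average over the conditioning. The event that no step is good has
probability at most $\theta_r\varphi_r/100$, so
\[ |P_jg(t')-P_jg(t)|\le7q\Lambda\theta_r\,(P_jg(t)+\varphi_r)
\le14q\Lambda\theta_r\,P_j\bar g(t). \]
The last step uses $\varphi_r\le\kappa(\wt(g))$. Since $\eta_r=\Lambda^2\theta_r$,
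the lemma follows.
\end{proof}

\subsection{Sketches}

\begin{lemma}\label{lem:sketch}
For each $r$ there are a countable set $\cV_r$, a distribution $\nu_r$ on it, and
functions $\hat f\colon\cV_r\to[0,1]$ for $f\in\cC_r$, with the following
property. Start the process after any step $j_0\ge0$, from any word $w_{j_0}$.
Then the process determines a function $V_r\colon\T\to\cV_r$ such that
\begin{enumerate}
\item $\hat f(V_r(t))=e^{\pm\theta_r/10}f(t)$ for all $t$ and all $f\in\cC_r$ with
levels at least $j_0$;
\item $\E\ln(1/\nu_r(V_r(t)))\le K_r$ for uniform $t\in\T$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $r\le1$ take $V_r=W$ and let $\nu_r$ be uniform. Let $r\ge2$, and carry out
the following construction for both $p=r-2$ and $p=r-1$. Only levels $j\in\cJ$
with $j\ge j_0$ are used.

\emph{Hypotheses.} Partition $\T$ into \emph{windows} of level $j$, of length
$\ell_j/M_p$, so that the partitions are nested. For such a window $\Delta$, let
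$\mu_\Delta$ be the law of $V_p(t)$ given $\cF_j$, where $t$ is uniform in
$\Delta$. We assign to $\Delta$ a distribution $\nu_\Delta$ on $\cV_p$. Begin with
the distribution $\nu$ of the enclosing window of the previous level, or with
$\nu_p$ at the first level. While some $g\in\cC_p$ has
$|\mu_\Delta(\hat g)-\nu(\hat g)|>1/Z_p$, make an \emph{update}: multiply $\nu$ by
$\exp(\pm\hat g/Z_p)$, using the sign of $\mu_\Delta(\hat g)-\nu(\hat g)$, and
normalize. Ties are broken in a fixed way.

By Hoeffding's lemma, an update lowers the nonnegative quantity
$\mu_\Delta(\ln(1/\nu))$ by at least $1/(2Z_p^2)$. Follow the windows that contain
a uniform point $t$. Passing to the next level with $\nu$ unchanged preserves
the expectation of this quantity, by the tower property. Initially the
expectation is at most $K_p$. If $n_\Delta$ is the number of updates at $\Delta$,
we conclude that
\begin{equation}\label{eq:updates}
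\E\sum_\Delta n_\Delta|\Delta|/m\le2K_pZ_p^2 .
\end{equation}
Let $\Delta$ have level $j$, let $z\in\Delta$, and let $g\in\cC_p$ have levels
greater than $j$. The stopping condition, the first item for $p$, and
Lemma~\ref{lem:smooth} give
\begin{equation}\label{eq:predict}
\kappa(\wt(g))+(1-\kappa(\wt(g)))\,\nu_\Delta(\hat g)=e^{\pm2\eta_p}P_j\bar g(z).
\end{equation}

\emph{The sketch.} Use the dense offsets $D_{p,j}$ when $p=r-2$, and the sparse
offsets $D'_{p,j}$ when $p=r-1$. An update at a window $\Delta$ of level $i$ is
\emph{visible} from $t$ if $t+d\in\Delta$ for some offset $d$ of a level
$j\in\cJ$ with $j\ge i$. Its \emph{record} consists of $p$, $i$, the feature $g$,
the sign, and the set of all offsets $d$ with $t+d\in\Delta$. This set is the
intersection of an arc with a fixed finite set, so two elements specify it. By
\eqref{eq:count} there are at most $e^\Lambda/2$ possible records.

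Let $V_r(t)$ be $V_{r-1}(t)$ together with the list of records of all visible
updates. Let $\nu_r$ be the product of $\nu_{r-1}$ and a distribution on lists
that gives each list of length $k$ probability at least $e^{-\Lambda(k+1)}$.

For an offset $d$ of level $j$, apply to $\nu_p$ all recorded updates for this
$p$ that have level at most $j$ and whose set contains $d$. This defines a
distribution for every list. For the actual list it is $\nu_\Delta$, where
$\Delta$ is the window of level $j$ containing $t+d$, because updates commute.
For a product $f\in\cC_r\setminus\cC_{r-1}$, define $\hat f$ by replacing each
factor with the left side of \eqref{eq:predict}. The total error is at most
$2q\eta_{r-1}\le\theta_r/10$. For $f\in\cC_{r-1}$ use $V_{r-1}(t)$. This proves
the first item.

\emph{The size.} In the dense case, an update at $\Delta$ is visible from a set
of points $t$ of measure at most $(2bM_p+1)|\Delta|$. In the sparse case the
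measure is at most $(3+\Lambda(4N_p+2))|\Delta|$, since all offsets of levels
$j\ge i+\Lambda$ are smaller than $|\Delta|$. By \eqref{eq:updates}, the expected
number of records is at most
\[ 6bK_{r-2}^2Z_r^{17}+24\Lambda bK_{r-1}^{3/2}Z_r^{10}\le K_{r-1}^{3/2}Z_r^{18}. \]
Here we used $K_{r-2}^2\le K_{r-1}^{3/2}$. Thus
$\E\ln(1/\nu_r(V_r(t)))\le K_{r-1}+\Lambda(1+K_{r-1}^{3/2}Z_r^{18})\le K_r$.
\end{proof}

\subsection{The cost of the rule}

Fix nested partitions of $\T$ into arcs of length $\ell_J$, and let $U_J(t)$ be the
arc containing $t$. Let $A_J(t)$ be the maximum of $(\alpha_I/\rho_J)^2$ over the
cells $I$ of step $J$ that meet $U_J(t)$ or one of its two neighbors. If there is
no such cell, put $A_J(t)=0$.

\begin{lemma}\label{lem:cost}
Start the process after any step $j_0$, from any word. For uniform $t$ we have
$\E\sum_{J>j_0}A_J(t)\le1/\Lambda$.
\end{lemma}

\begin{proof}
Cells with $\alpha_I=2^{-\Lambda}\ell_J$ contribute at most
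$q^2G_R\,b^44^{-\Lambda}\le1/(2\Lambda)$. For every other cell, fix a rough pair
$(r,h_I)$ with $\alpha_I=Z_rh_I$, and say that $I$ has rank $r$. Such a cell
affects at most four arcs of length $\ell_J$. Its contribution to
$\int A_J(t)\,dt$ is therefore at most
\begin{equation}\label{eq:cellcost}
4\ell_J(Z_rh_I/\rho_J)^2\le4b^4h_I/(K_rZ_r^3).
\end{equation}

We now show that the cell reveals information about $V_r$. Condition on $\cG$,
which consists of $\cF_{J-1}$ and the cuts of step $J$. Let $f$, $t$ and $H$
witness the roughness, write $h=h_I$, and put
\[ Y_u(t')=\varphi_r+\E[\hat f(V_r(t'))\mid\cG,\,u_I=u],\qquad Y=\E_uY_u . \]
For $|t'-t|\le\rho_J/4$, Lemma~\ref{lem:sketch} and \eqref{eq:shift} give
$Y_u(t')=e^{\pm\theta_r/10}H(t'-u)$ and $Y(t')=e^{\pm\theta_r/10}\tilde H(t')$.

Consider the arcs $[t,t+h]+u$ and $[t+h,t+2h]+u$. The averages of $Y_u$ over them
differ by a factor at least $e^{0.8\theta_r}$. By \eqref{eq:lip}, those of $Y$
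differ by a factor at most $e^{0.21\theta_r}$. So on one of the two arcs, the
averages of $Y_u$ and $Y$ differ by a factor at least $e^{\theta_r/4}$, and hence
by at least $\theta_r\varphi_r/4\ge1/Z_r$. Thus $\int(Y_u-Y)^2\ge h/Z_r^2$ for
every $u$. By Pinsker's inequality, for this value of $\cG$,
\[ \int_\T\MI(V_r(t');u_I)\,dt'\ge h_I/Z_r^2 . \]

The $u_I$ are independent given $\cG$, so their informations about $V_r(t')$ sum
to at most their joint information. Summing over the steps with the chain rule,
we obtain
\[ \E\sum_{I\text{ of rank }r}h_I/Z_r^2\le\int_\T\mathcal H(V_r(t'))\,dt'\le mK_r . \]
By \eqref{eq:cellcost}, the cells of rank $r$ contribute at most $4b^4/Z_r$ to the
expectation in the lemma. The sum over $r$ is at most $1/(2\Lambda)$.
\end{proof}

\begin{lemma}\label{lem:tail}
For every codeword, $\E|\Steep|\le3(1+\sigma)^{1-q^2}m$.
\end{lemma}

\begin{proof}
Let $t$ be uniform, let $\cG_J$ be generated by $\cF_J$ and $U_J(t)$, and put
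$A(t)=\sum_JA_J(t)$. We first show that for $J\ge1$,
\[ \E\Big[\sum_{J'>J}A_{J'}(t)\ \Big|\ \cG_J\Big]\le4/\Lambda . \]
The left side depends only on $w_J$ restricted to $U_J(t)$ and its two neighbors.
Form a new word that contains $\lfloor B^J/3\rfloor\ge B^J/4$ disjoint translates
of this segment, by multiples of $3\ell_J$. The copies make equal contributions,
so the bound follows from Lemma~\ref{lem:cost} applied to the new word.

The variable $A_J(t)$ is $\cG_J$-measurable and at most $\Lambda^{-2}$. Conditioning
successively on the factors gives
\[ \E A^k\le k!\sum_{J_1\le\dots\le J_k}\E[A_{J_1}\cdots A_{J_k}]\le k!\,(5/\Lambda)^k . \]
Hence $\E e^{\Lambda A/10}\le2$, and $\Pr[A(t)>q^{-4}]\le e^{-q^2}$.

Now fix a point $z$ and follow it through the process. Almost surely
$\psi'(z)=\prod_J(1+c_J\xi_J)$, where $\xi_J$ is uniform in $[-1,1]$ and $c_J$ is
determined before $\xi_J$ is drawn. From step $J$ on, the point moves by less than
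$\ell_J$, so $c_J^2\le A_J(\psi(z))$. Since $1+v\le e^v$ and
$\E e^{\lambda\xi_J}\le e^{\lambda^2/2}$, we have
\[ \E\Big[\psi'(z)^{q^2}\exp\Big(-\tfrac{q^4}{2}\sum_Jc_J^2\Big)\Big]\le1,
\quad\text{and so}\quad
\E\big[\psi'(z)^{q^2}\,\mathbf 1[A(\psi(z))\le q^{-4}]\big]\le2 . \]
Finally $|\Steep|=\int\psi'\,\mathbf 1[\psi'>1+\sigma]\,dz$. The part where
$A(\psi(z))>q^{-4}$ has expectation at most $e^{-q^2}m$. The rest has expectation
at most $2(1+\sigma)^{1-q^2}m$.
\end{proof}

\section{Lower Bounds for Codes of Any Length}\label{sec:main}

Fix a $(q,\delta,\eps)$ deletion LDC, with $q$ large. We will show that
$n\le2^{O(q)}$. By Lemma~\ref{lem:info} we may assume $m>2^q$. We may also assume
that on words of length $m'$ the decoder makes exactly $q$ distinct queries. An
index $i$, coins $\omega$ and a string of answers $a\in\{0,1\}^q$ then determine a
pattern $T=T(i,\omega,a)$.

\paragraph{Choosing the levels}
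Draw $i$, $\omega$ and $a$ independently, with $i$ and $a$ uniform. Let $\pi(j)$ be
the probability that the $j$-components of $T$ differ from its
$(j-1)$-components. Then $\sum_j\pi(j)\le q$.

Let $\cJ_r$ contain $0$, $L$, and all nonnegative integers within distance $1$ of
$\cJ_{r-1}$. Scanning the levels in order, add at most $G_r/2$ further ones so
that each run of levels outside $\cJ_r$ has $\pi$-mass at most $2q/G_r$. Then
$|\cJ_r|\le G_r$. These sets depend only on the decoder.

\paragraph{Adding floors}
The \emph{rank} of a pattern $T$ is the least $r$ with $|T|\le s_r$. If $|T|=1$,
put $\tilde F_T=F_T$. Otherwise $r\ge2$. Split $T$ into pieces with threshold
$s_{r-1}$, and define recursively
\[ \tilde F_T=\prod_lP_{j_l}\big(\kappa(|T_l|)+(1-\kappa(|T_l|))\tilde F_{T_l}\big). \]
The whole recursion involves at most $2q$ pieces.

\begin{lemma}\label{lem:floors}
For all $i$, $\omega$ and $t$, we have
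$\sum_a|\E\tilde F_{T(i,\omega,a)}(t)-\E F_{T(i,\omega,a)}(t)|=O(1/q)$.
\end{lemma}

\begin{proof}
Expanding the products and applying \eqref{eq:factor} inductively gives
\[ (1-q^{-2})^{2q}\,\E F_T\le\E\tilde F_T\le
\sum_{\cX}\Big(\prod_{X\in\cX}\kappa(|X|)\Big)\,\E F_{T\setminus\bigcup\cX}, \]
where $\cX$ ranges over collections of disjoint pieces from the recursion,
including the empty collection.

Identify each query with the time in $[q]$ at which it is made, and extend the
sum to all collections of disjoint nonempty subsets of $[q]$. Fix $\cX$ and the
answers at the times in $\bigcup\cX$. Exactly one choice of the remaining answers
agrees with $W$. So $\sum_aF_{T\setminus\bigcup\cX}(t)=2^{|\bigcup\cX|}$, and
\[ \sum_a\E\tilde F_T(t)\le\exp\Big(\sum_{s=1}^q\binom qs2^s\kappa(s)\Big)\le e^{1/q}. \]
Together with the lower bound above and $\sum_a\E F_T(t)=1$, this proves the lemma.
\end{proof}

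\paragraph{From patterns to features}
Norms of random functions on $\T$ are taken over the warp and a uniform $t$. For
$X$ and $Y$ with values in $[0,1]$, write $X\simeq_{\eta,\tau}Y$ if there is
$X'=e^{\pm\eta}Y$ with $\|X-X'\|_1\le\tau$. We may take $X'\le1$. The relation is
preserved by translations, by each $P_j$, and by the maps
$X\mapsto\kappa+(1-\kappa)X$. Under products, both parameters add. Finally,
$X\simeq_{\eta,\tau}Y\simeq_{\eta',\tau'}Y'$ implies
$X\simeq_{\eta+\eta',\,\tau+e^\eta\tau'}Y'$.

\begin{lemma}\label{lem:approx}
For each pattern $T$ there are $f_T\in\cC_R$ and $\zeta_T\in\T$, not depending on
the codeword, with the following property. For every codeword,
$\tilde F_T\simeq_{\theta_R,\tau_T}f_T(\cdot+\zeta_T)$, where the mean of $\tau_T$
over $(i,\omega,a)$ is at most $2^{-q^2}$.
\end{lemma}

\begin{proof}
We prove the following by induction on $r$. If $T$ is a $j$-component of rank
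$r$, then there are $f\in\cC_r$ of weight $|T|$ with levels greater than $j$, and a
point $\zeta$ within $2\ell_{j+1}$ of $T$, such that
$\tilde F_T\simeq_{\theta_r,\tau}f(\cdot+\zeta)$. We bound $\tau$ at the end. For a
single point, take the base feature given by its label.

Otherwise, let $g_l$ and $\zeta_l$ be the feature and the point obtained for the
piece $T_l$. Call a piece \emph{large} if it has more than $s_{r-2}$ points. Since
$s_r-s_{r-1}\le s_{r-2}$, large pieces occur only at the last level $j^*$. Since
$3s_{r-2}>s_r$, there are at most two of them. Number the pieces so that the large
ones come first and $T_1$ has level $j^*$.

If there are two large pieces and $j^*\in\cJ_r$, choose
$d_1,d_2\in D'_{r-1,j^*}$ such that $|d_1|\le\ell_{j^*}$ and $d_2-d_1$ is within
$\ell_{j^*}/M_{r-1}$ of $\zeta_2-\zeta_1$. In all other cases let $d_1=0$. Put
$\zeta=\zeta_1-d_1$. This point is within $2\ell_{j^*}$ of $T_1$, and
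$|\zeta_l-\zeta|\le(4q+4)\ell_{j_l}\le b\ell_{j_l}$ for all $l$. It remains to
replace each $P_{j_l}\bar g_l(\cdot+\zeta_l)$ by an admissible factor evaluated at
$\cdot+\zeta$.

\emph{Case 1: $j_l\in\cJ_r$.} For a large piece, $d_l$ has been chosen. For any
other piece we have $g_l\in\cC_{r-2}$, and we let $d_l\in D_{r-2,j_l}$ be nearest to
$\zeta_l-\zeta$. In both cases Lemma~\ref{lem:smooth} gives
$P_{j_l}\bar g_l(\cdot+\zeta_l)=e^{\pm\eta_{r-1}}P_{j_l}\bar g_l(\cdot+\zeta+d_l)$.

\emph{Case 2: $j_l\notin\cJ_r$.} Let $j^-<j_l<j^+$ be its neighbors in $\cJ_r$, and
call $(j^-,j^+)$ a \emph{gap}. We use the factor $P_{j^+}\bar g_l$ with offset $0$.
It is admissible: the finite levels of $g_l$ lie in $\cJ_{r-1}$ and exceed $j_l$,
and $j^+\notin\cJ_{r-1}$ because $j^+-1\notin\cJ_r$.

Let $Q_k$ be the conditional expectation given $\cF_k$ and $U_k(t)$, with $Q_k=Q_0$
for $k<0$. These are nested orthogonal projections. Put
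\[ Y^+=Q_{j^++q^3}\,\bar g_l,\qquad Y^-=Q_{j^--q^3}\,\bar g_l,\qquad
\beta_l=\|Y^+-Y^-\|_2 . \]
The function $P_{j^+}Y^+$ averages $P_{j^+}\bar g_l$ over arcs shorter than
$\ell_{j^+}/M_{r-1}$. So Lemma~\ref{lem:smooth} gives
$P_{j^+}\bar g_l=e^{\pm\eta_{r-1}}P_{j^+}Y^+$. For $k\in\{j_l,j^+\}$, apply $P_k$
and use $P_kY^-=Y^-$ to obtain
\[ P_k\bar g_l=e^{\pm\eta_{r-1}}P_kY^+,\qquad\|P_kY^+-Y^-\|_1\le\beta_l . \]
The function $Y^-$ is either constant in $t$, or constant on arcs of length at
least $B^{q^3}\ell_{j_l}$. Hence
$\|Y^-(\cdot+\zeta_l)-Y^-(\cdot+\zeta)\|_1\le bB^{-q^3}\le2^{-q^3}$. Altogether,
\[ P_{j_l}\bar g_l(\cdot+\zeta_l)\ \simeq_{2\eta_{r-1},\ 4\beta_l+2\cdot2^{-q^3}}\
P_{j^+}\bar g_l(\cdot+\zeta). \]

Let $f$ be the product of the chosen factors. The multiplicative error is at most
$q(\theta_{r-1}+2\eta_{r-1})\le\theta_r$, which completes the induction. The
additive error satisfies $\tau_T\le\sum(8\beta_l+4\cdot2^{-q^3})$, where the sum
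is over all occurrences of Case 2 in the recursion.

Fix $r$ and $g\in\cC_{r-1}$. An increment $Q_{k+1}-Q_k$ contributes to
$Y^+-Y^-$ for at most $2q^3+1$ gaps of $\cJ_r$. By orthogonality, the values
$\beta^2$ for $g$ sum to at most $2q^3+1$ over all gaps. A random $T$ has a piece
with level in a given gap with probability at most $2q/G_r$. Using
\eqref{eq:count} and $G_r=G_{r-1}^{q^3}$, we get
\[ \E_T\sum\beta_l^2\le2q\sum_{r=2}^RG_{r-1}^{q^2}\,(2q^3+1)\,\frac{2q}{G_r}\le2^{-q^3}. \]
The sum has at most $2q$ terms, so Cauchy--Schwarz gives $\E_T\tau_T\le2^{-q^2}$.
\end{proof}

We can now prove the two remaining theorems.

\thmMain*

\begin{proof}
Fix a message $x$ and send $C(x)$ through the channel of Sections~\ref{sec:error}
and~\ref{sec:rule}. Let $\mathrm{out}(i,\omega,a)\in\{1,-1\}$ be $-1$ raised to the
decoder's output. For $T=T(i,\omega,a)$ put $\mu_T=\E F_T(S)$. This is the
probability that the decoder receives the answers $a$ from the word
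$(W(t_k))_{k<m'}$.

For fixed $i$ and $\omega$, fewer than $2^q$ positions can ever be queried. By
Lemmas~\ref{lem:repair} and~\ref{lem:tail}, the received word agrees with
$(W(t_k))_{k<m'}$ at all of them except with probability
$12\cdot2^q(1+\sigma)^{1-q^2}/\sigma^2=o(1)$. The decoding guarantee therefore gives
\begin{equation}\label{eq:bias}
\E_{i,\omega}\sum_a(-1)^{x_i}\,\mathrm{out}(i,\omega,a)\,\mu_T\ge2\eps-o(1).
\end{equation}

Take $V_R$ from Lemma~\ref{lem:sketch} with $j_0=0$, and put
$\tilde\mu_T=\E\tilde F_T(S)$ and $\hat\mu_T=\E\hat f_T(V_R(S+\zeta_T))$. The density
of $S$ is at most $1/\sigma$ times the uniform density. So
Lemmas~\ref{lem:sketch} and~\ref{lem:approx} give
$|\hat\mu_T-\tilde\mu_T|\le3\theta_R\tilde\mu_T+2\tau_T/\sigma$. With
Lemma~\ref{lem:floors},
\[ \E_{i,\omega}\sum_a|\hat\mu_T-\mu_T|\le O(1/q)+4\theta_R+2^{q+1-q^2}/\sigma=o(1). \]
Hence \eqref{eq:bias} also holds with $\hat\mu_T$ in place of $\mu_T$.

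Now let $x$ and $t\in\T$ be uniform, and define
\[ \Phi_i(t,v)=2^{-q}\,\E_\omega\sum_a\mathrm{out}(i,\omega,a)\,
\mathbf 1\big[t-\zeta_T\in[\sigma m,2\sigma m]\big]\,\hat f_T(v). \]
These functions take values in $[-1,1]$ and do not depend on $x$. We have just
shown that
\[ \frac1n\sum_i\E\big[(-1)^{x_i}\Phi_i(t,V_R(t))\big]\ge\sigma\eps2^{-q}. \]
The distribution $\nu_R$ does not depend on $x$ either, so
$\mathcal H(V_R(t)\mid t)\le\E\ln(1/\nu_R(V_R(t)))\le K_R$.
Lemmas~\ref{lem:info} and~\ref{lem:size} give
\[ n\le2\cdot4^qK_R/(\sigma\eps)^2\le2^{c_0q} \]
for an absolute constant $c_0$, provided $q\ge q_0(\delta,\eps)$. A decoder with
fewer queries is also a $q_0$-query decoder, so the theorem follows with
$c=1/c_0$ and $n_0>2^{c_0q_0}$.
\end{proof}

\thmKey*

\begin{proof}
Increasing $q$ if necessary, assume $q=\lfloor(\log n)/(2c_0)\rfloor$. Suppose that
$L<G_0$. We may then take $\cJ_r=\{0,\dots,L\}$ for every $r$. Case 2 of
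Lemma~\ref{lem:approx} never occurs, so $\tau_T=0$ for every pattern and every
codeword. The channel is now a randomized function of the codeword alone.

Repeat the previous proof, averaging \eqref{eq:bias} over the key. The functions
$\Phi_i$ depend on the key, which we include in the variable $Y$ of
Lemma~\ref{lem:info}. We obtain $n\le2^{c_0q}\le\sqrt n$, a contradiction. Hence
$L\ge G_0=2^{q^3}$, and $m\ge B^L/4\ge\exp(\exp(\Omega(\log^3n)))$.
\end{proof}

\end{document}
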